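\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[left=1.25in,right=1.25in,top=1in,bottom=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}

\title{Products of complete minimal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A Hausdorff topological group is called {\em minimal\/} when its topology cannot be weakened to another Hausdorff group topology. Finite products of complete minimal groups are known to be minimal, and Uspenskij asked whether the same holds for infinite products. We answer this question negatively, in ZFC, by constructing a {\em discrete\/} minimal group $G$ whose countable power $G^\omega$ is not minimal. The strictly coarser Hausdorff group topology that we find on $G^\omega$ has the same convergent sequences as the product topology. We also show that the answer is positive for groups with a countable base: every product of minimal Polish groups is minimal. This is deduced from a non-commutative extension, for Polish groups, of the Prodanov--Stoyanov theorem.
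\end{abstract}

\maketitle

We write $\N=\{1,2,\dots\}$ and $\omega=\N\cup\{0\}$, and $\F_p$ denotes the field with $p$ elements. A {\em $p$-group\/} is a group in which the order of each element is a power of the prime $p$.

A topological group is {\em complete\/} if it is complete in its two-sided uniformity. Discrete groups and Polish groups are complete, and so is every product of complete groups. Auxiliary group topologies are not assumed to be Hausdorff unless we say so.

\section{Results}

A Hausdorff topological group is {\em minimal\/} if it carries no strictly coarser Hausdorff group topology \cite{Do,St}; see \cite{DPS} for background. In particular, a discrete group is minimal exactly when it is {\em non-topologizable\/}, that is, has no non-discrete Hausdorff group topology.

Much of the theory asks which properties of compact groups survive in minimal groups, and the answer often depends on commutativity. For example, Shakhmatov \cite{Sh} proved that infinite minimal abelian groups have non-trivial convergent sequences, and constructed non-discrete minimal free groups that have none. The basic result on the abelian side is due to Prodanov and Stoyanov.

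\begin{fact}\label{fact:PS}
Minimal abelian groups are precompact \cite{PS}. Since the center of a minimal group is minimal \cite[Proposition 7.2.5]{DPS}, the center of a complete minimal group is compact.
\end{fact}

The problem of finding a counterpart of Tychonoff's theorem for minimal groups was raised by Choquet in 1970; see \cite{DU} for its history. Some additional hypothesis is needed, because the square of a minimal abelian group need not be minimal \cite{Do}. Completeness is the natural candidate. Complete minimal abelian groups are compact by Fact \ref{fact:PS}, so their products are minimal. For general groups the following is known.

\begin{fact}\label{fact:products}
\begin{itemize}
\item[(i)] {\rm (Eberhardt, Dierolf and Schwanengel \cite{EDS})} Every finite product of complete minimal groups is minimal.
\item[(ii)] {\rm (Megrelishvili \cite{Me})} Every product of minimal groups with trivial center is minimal.
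\end{itemize}
\end{fact}

The remaining problem is a long-standing question of Uspenskij; see the introduction of \cite{Us}.

\begin{question}\label{question}
Is every product of complete minimal groups minimal?
\end{question}

Dikranjan and Uspenskij \cite{DU} settled a related problem for a weaker form of completeness: a sequentially complete minimal abelian group with a non-minimal countable power exists if and only if there is a measurable cardinal. Such a group cannot be complete, by Fact \ref{fact:PS}.

Our main result answers Question \ref{question} negatively. No set-theoretic assumptions are needed, and the factors are copies of a single discrete group.

\begin{theorem}\label{theorem:1}
For every sufficiently large prime $p$ there exist a $p$-group $G$ and a Hausdorff group topology $\tau$ on $G^\omega$ such that:
\begin{itemize}
\item[(i)] the discrete group $G$ is minimal;
\item[(ii)] $\tau$ is strictly coarser than the product topology;
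\item[(iii)] $\tau$ and the product topology have the same convergent sequences.
\end{itemize}
In particular, the countable power of a minimal group which is complete, locally compact and metrizable need not be minimal.
\end{theorem}

The exponent $\omega$ is the least possible, by Fact \ref{fact:products}(i). The group $G$ is uncountable, and our second result shows that this is unavoidable: Question \ref{question} has a positive answer when the factors have a countable base.

\begin{theorem}\label{theorem:2}
The product of an arbitrary family of minimal Polish groups is minimal.
\end{theorem}

This covers, for instance, all products of second countable locally compact minimal groups. We derive Theorem \ref{theorem:2} from a compactness principle for elements that are central only asymptotically.

\begin{theorem}\label{theorem:3}
Let $G$ be a minimal Polish group. Let $\sigma$ be another group topology on $G$, not necessarily Hausdorff, for which the map
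$$
(G,\sigma)\times G\to G,\qquad (x,g)\mapsto xgx^{-1},
$$
is continuous. Then every ultrafilter on $G$ that converges to $1$ in $\sigma$ is convergent in the Polish topology of $G$.
\end{theorem}

When $G$ is abelian, $\sigma$ may be indiscrete, and the conclusion says that $G$ is compact. Thus Theorem \ref{theorem:3} extends Fact \ref{fact:PS} within the class of Polish groups. (We use Fact \ref{fact:PS} in the proof.)

\section{Proof of Theorem \ref{theorem:1}}

Ol'shanskii \cite{Ol80} obtained a countable non-topologizable group from Adian's central extension of a free Burnside group \cite{Ad}. Our building block is an equivariant version of that group. The only result from Burnside theory that we need is the following; part (ii) is due to Ashmanov and Ol'shanskii \cite{AO}, see also \cite{AA}.

\begin{fact}\label{fact:Burnside}
{\rm (\cite[Theorem 19.4, Lemma 18.2 and Theorem 31.1]{Ol})}
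The following holds for all sufficiently large odd $n$. Let $F$ be a free group of finite rank at least $2$, and let $R$ be the subgroup generated by all $n$th powers in $F$. There is a set $\mathcal P\subseteq F$ such that:
\begin{itemize}
\item[(i)] every element of $F/R$ is conjugate to a power of $vR$ for some $v\in\mathcal P$;
\item[(ii)] the cosets of the elements $v^n$, $v\in\mathcal P$, form a basis of the free abelian group $R/[F,R]$.
\end{itemize}
\end{fact}

Fix a prime $n=p$ to which Fact \ref{fact:Burnside} applies.

\begin{lemma}\label{lemma:block}
Let a $p$-group $P$ act on a set $X$ with $|X|\ge2$. There exist a group $A=A(X)$ generated by $X$ and a central subgroup $C$ of order $p$, and an action of $P$ on $A$ by automorphisms which extends the action on $X$ and is trivial on $C$, such that:
\begin{itemize}
\item[(i)] $A/C$ is the free Burnside group of exponent $p$ with basis $X$;
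\item[(ii)] $a^p\in C\setminus\{1\}$ for every $a\in A\setminus C$;
\item[(iii)] an element of $A$ that commutes with two distinct elements of $X$ belongs to $C$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $F$ be the free group on $X$. Let $R$ be the subgroup generated by the $p$th powers in $F$, and $R^p$ the subgroup generated by the $p$th powers of elements of $R$. Put
$$
\widetilde F=F/[F,R]R^p,\qquad V=R/[F,R]R^p.
$$
Then $V$ is central in $\widetilde F$ and is a vector space over $\F_p$. For $g\in F$ let $\lambda(g)\in V$ be the coset of $g^p$. These vectors span $V$. As $V$ is central and has exponent $p$, the vector $\lambda(g)$ depends only on the conjugacy class of $gR$ in $F/R$. Also, $\lambda(g^k)=k\lambda(g)$.

We claim that $\lambda(g)\ne0$ for $g\in F\setminus R$, and that $V$ is the direct sum of the distinct lines of the form $\F_p\lambda(g)$ with $g\in F\setminus R$. If $X$ is finite, then by Fact \ref{fact:Burnside} the vectors $\lambda(v)$, $v\in\mathcal P$, form a basis of $V$, and each $\lambda(g)$ with $g\notin R$ is a non-zero multiple of one of them. In general, finitely many elements of $F$ involve only the letters from a finite set $X_0\subseteq X$ with $|X_0|\ge2$. The retraction of $F$ onto the free group on $X_0$ shows that the vector space associated with $X_0$ embeds into $V$. So the claim follows from the finite case.

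The group $P$ acts on $\widetilde F$ and permutes these lines. An element of $P$ that preserves a line acts on it by a scalar whose order is a power of $p$ dividing $p-1$, and so acts trivially. Choose one line in each orbit and a non-zero vector on it. The $P$-translates of the chosen vectors form a $P$-invariant basis of $V$ with exactly one vector on each line. Let $\ell:V\to\F_p$ be the linear map sending this basis to $1$. Then $\ell$ is $P$-invariant, and $\ell(\lambda(g))\neq0$ for $g\notin R$. Hence $A=\widetilde F/\ker\ell$ and $C=V/\ker\ell$ carry the required action and satisfy (i) and (ii).

Suppose that $a\in A$ commutes with $x\in X$. On the abelian group $\langle a,x,C\rangle$ the $p$th power map is a homomorphism into $C$ with kernel $C$. So $\langle a,x,C\rangle/C$ has order $p$, and $aC\in\langle xC\rangle$. The cyclic subgroups of $A/C$ generated by distinct elements of $X$ intersect trivially, which gives (iii).
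\end{proof}

By recursion on $k\in\omega$ we define $p$-groups $P_k$ with $|P_k|\le\aleph_k$, each containing a central copy of the cyclic group $C$ of order $p$. Let $P_0=C$. For $k\in\N$, let $P_{k-1}$ act on
$$
X_k=P_{k-1}\times\omega_k
$$
by left multiplication in the first coordinate, and let $A_k=A(X_k)$. By Lemma \ref{lemma:block}(i), there is a homomorphism $s_k$ from $A_k$ to the additive group of the group algebra $\F_p[P_{k-1}]$ which vanishes on $C$ and sends each $(g,\alpha)\in X_k$ to $g$. It satisfies $s_k(g\cdot a)=g\,s_k(a)$. In analogy with the Magnus embedding, define
\begin{equation}\label{eq:P}
P_k=\{(a,g)\in A_k\rtimes P_{k-1}: s_k(a)=g-1\}.
\end{equation}
The identities $(g-1)+g(h-1)=gh-1$ and $-g^{-1}(g-1)=g^{-1}-1$ show that $P_k$ is a subgroup. We identify $C$ with its central subgroup $C\times\{1\}$. Let $\pi_k:P_k\to P_{k-1}$ be the homomorphism $(a,g)\mapsto g$.

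For $\alpha<\omega_k$, let $A_k(\alpha)$ be the subgroup of $A_k$ generated by $C$ and $P_{k-1}\times(\omega_k\setminus\alpha)$. It is $P_{k-1}$-invariant, so the sets
$$
P_k(\alpha)=\{(a,g)\in P_k: a\in A_k(\alpha)\}
$$
form a decreasing chain of subgroups of $P_k$ containing $C$.

\begin{claim}\label{claim:blocks}
Let $k\in\N$.
\begin{itemize}
\item[(i)] $\pi_k(C)=\{1\}$, and $\pi_k(P_k(\alpha))=P_{k-1}$ for all $\alpha<\omega_k$.
\item[(ii)] If $x\in\ker\pi_k\setminus C$, then $x^p\in C\setminus\{1\}$.
\item[(iii)] If $S\subseteq P_k\setminus C$ and $|S|<\aleph_k$, then $S\cap P_k(\alpha)=\emptyset$ for some $\alpha<\omega_k$.
\end{itemize}
\end{claim}
\begin{proof}
(i) The first assertion is clear. Given $g\in P_{k-1}$, take the generators $x=(g,\alpha)$ and $y=(1,\alpha)$ of $A_k(\alpha)$. Then $s_k(xy^{-1})=g-1$, so $(xy^{-1},g)\in P_k(\alpha)$.

(ii) Since $\ker\pi_k\subseteq A_k\times\{1\}$, this follows from Lemma \ref{lemma:block}(ii).

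(iii) As $\omega_k$ is regular, there is $\alpha<\omega_k$ such that, for every $(a,g)\in S$, the coset $aC$ is a word in the letters from $P_{k-1}\times\alpha$. Suppose that $(a,g)\in S$ and $a\in A_k(\alpha)$. The retraction of $A_k/C$ that sends all other letters to $1$ both fixes and annihilates $aC$. So $a\in C$, and $g=1$ by \eqref{eq:P}. This contradicts $S\cap C=\emptyset$.
\end{proof}

Let $E$ be the central product of the groups $P_k$, $k\in\N$, that is, their restricted direct product with all copies of $C$ identified. Thus the $P_k$ are pairwise commuting subgroups of the $p$-group $E$, and
\begin{equation}\label{eq:E}
E/C=\bigoplus_{k\in\N}P_k/C.
\end{equation}
Put $E_k=P_0P_1\cdots P_k$, so that $|E_k|\le\aleph_k$. The maps $\pi_k$ annihilate $C$ and have pairwise commuting images. Therefore they extend to an endomorphism
$$
\varphi:E\to E\quad\mbox{ with }\quad\varphi(C)=\{1\}.
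$$
For $m\in\N$ and $f\in\prod_{k\in\N}\omega_k$, let $O(m,f)$ be the subgroup of $E$ generated by all $P_k(f(k))$ with $k\ge m$. The family $\mathscr O$ of these subgroups is a filter base.

\begin{claim}\label{claim:avoid}
If $S\subseteq E\setminus C$ and $|S\cap E_k|<\aleph_k$ for all $k\in\N$, then $S\cap O=\emptyset$ for some $O\in\mathscr O$. This applies to every countable $S\subseteq E\setminus C$, and in particular $\bigcap\mathscr O=C$.
\end{claim}
\begin{proof}
Write each $x\in S\cap(E_k\setminus E_{k-1})$ as $x'x''$ with $x'\in E_{k-1}$ and $x''\in P_k\setminus C$. By Claim \ref{claim:blocks}(iii), there is $f(k)<\omega_k$ such that $P_k(f(k))$ contains none of these elements $x''$. Then the $k$th coordinate of $xC$ in \eqref{eq:E} lies outside $P_k(f(k))/C$. Hence $S\cap O(1,f)=\emptyset$.
\end{proof}

\begin{claim}\label{claim:rigid}
A Hausdorff group topology on $E$ in which all members of $\mathscr O$ are open is discrete.
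\end{claim}
\begin{proof}
Since $C$ is finite, there is a neighborhood $U$ of $1$ such that neither $x$ nor $x^p$ belongs to $C\setminus\{1\}$ for $x\in U^{-1}U$. By Claim \ref{claim:blocks}(ii), $U^{-1}U\cap\ker\pi_k=\{1\}$ for every $k\in\N$. So $U$ has at most one point in each left coset of $\ker\pi_k$. Since $E_k=E_{k-1}P_k$, we get
$$
|U\cap E_k|\le[E_k:\ker\pi_k]\le|E_{k-1}|\cdot|P_{k-1}|<\aleph_k.
$$
Claim \ref{claim:avoid}, applied to $U\setminus C$, gives $O\in\mathscr O$ with $U\cap O= U\cap C=\{1\}$.
\end{proof}

We now enlarge $E$ so that the members of $\mathscr O$ are forced to be open. Semidirect products have been used in a similar way to construct minimal groups; see \cite{Me,Me2}. Let $Y$ be the disjoint union of two points $y_0,y_1$ and the left coset spaces $E/O$ for $O\in\mathscr O$. The group $E$ acts on $Y$, fixing $y_0$ and $y_1$ and translating cosets. Let $M=A(Y)$ be given by Lemma \ref{lemma:block}, and denote its distinguished central subgroup by $C'$. Define the $p$-group
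$$
G=M\rtimes E.
$$

\begin{claim}\label{claim:minimal}
Every Hausdorff group topology on $G$ is discrete.
\end{claim}
\begin{proof}
Fix such a topology. The set of all $x\in G$ for which neither $x$ nor $x^p$ lies in $C'\setminus\{1\}$ is open, and it meets $M$ in $\{1\}$ by Lemma \ref{lemma:block}(ii). So $M$ is a discrete normal subgroup. For $a\in M$ the map $g\mapsto gag^{-1}$ is continuous and takes values in $M$. Hence the centralizer in $G$ of every element of $M$ is open.

For $O\in\mathscr O$, the centralizer in $E$ of the point $O\in E/O\subseteq Y\subseteq M$ is the subgroup $O$. Thus $O$ is open in $E$, and $E$ is discrete by Claim \ref{claim:rigid}. In particular, $E$ is closed in $G$. By Lemma \ref{lemma:block}(iii), the centralizer of $\{y_0,y_1\}$ in $G$ is $C'\times E$. This subgroup is open, and $E$ is a closed subgroup of finite index in it. So $E$ is open in $G$, and $G$ is discrete.
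\end{proof}

\begin{claim}\label{claim:central}
Every finite subset of $G$ is centralized by some member of $\mathscr O$.
\end{claim}
\begin{proof}
Since $\mathscr O$ is a filter base, it suffices to consider one element of the generating set $E\cup Y\cup C'$. An element of $E_k$ is centralized by every $O(k+1,f)$. The set $C'\cup\{y_0,y_1\}$ is centralized by $E$. Finally, a point $eO\in E/O$ is fixed by any $O'\in\mathscr O$ that is contained in $O$ and centralizes $e$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theorem:1}]
Item (i) is Claim \ref{claim:minimal}. For $r\in\omega$ and $O\in\mathscr O$ define
$$
W(r,O)=\{(g_i)\in G^\omega: g_i\in O\mbox{ for }i\le r,\mbox{ and }g_i=\varphi(g_{i+1})\mbox{ for }i<r\}.
$$
These sets are subgroups of $G^\omega$, and they form a filter base. Given $h=(h_i)\in G^\omega$ and $W(r,O)$, use Claim \ref{claim:central} to find $O'\in\mathscr O$ that lies in $O$ and centralizes $h_0,\dots,h_r$. Then
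$$
hW(r,O')h^{-1}=W(r,O')\subseteq W(r,O).
$$
Therefore the subgroups $W(r,O)$ form a base at $1$ of a group topology $\tau$. It is coarser than the product topology, because $W(r,O)$ contains every $(g_i)$ with $g_0=\dots=g_r=1$.

Suppose that $(g_i)$ belongs to all $W(r,O)$. Then $g_i\in C$ for all $i$ by Claim \ref{claim:avoid}, and so $g_i=\varphi(g_{i+1})=1$ for all $i$. Thus $\tau$ is Hausdorff.

Let $r\in\omega$ and $O=O(m,f)$. Pick $g_0\in C\setminus\{1\}\subseteq P_m(f(m))$. By Claim \ref{claim:blocks}(i) we can choose successively $g_i\in P_{m+i}(f(m+i))$, for $1\le i\le r$, with $\varphi(g_i)=g_{i-1}$. Then $(g_0,\dots,g_r,1,1,\dots)\in W(r,O)$. So the subgroup $\{(g_i):g_0=1\}$ contains no $W(r,O)$ and is not $\tau$-open. This proves (ii).

Finally, consider a sequence that converges to $1$ in $\tau$. For each $i$, the $i$th coordinates of its terms lie eventually in any given member of $\mathscr O$. They form a countable set, so by Claim \ref{claim:avoid} they lie eventually in $C$. The same holds for the $(i+1)$st coordinates. Since the terms lie eventually in $W(i+1,O)$ and $\varphi(C)=\{1\}$, the $i$th coordinates are eventually equal to $1$. This proves (iii).
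\end{proof}

\section{Proof of Theorem \ref{theorem:3}: the abelian part}\label{section:abelian}

In this section we prove a relative form of the Prodanov--Stoyanov theorem for metrizable groups. The strategy of weakening a topology along a sparse sequence, and of studying multiples of elements when this fails, goes back to \cite{PS}; see also \cite[Section 2.7]{DPS} and \cite{Ba}.

A {\em seminorm\/} on an abelian group is a function $N$ with values in $[0,\infty)$ such that $N(0)=0$, $N(-g)=N(g)$ and $N(g+h)\le N(g)+N(h)$. For a sequence $y=(y_k)_{k\in\N}$ put
$$
N_y(g)=\inf\Big\{N\Big(g-\sum_k a_ky_k\Big)+\sum_k2^{-k}|a_k|\Big\},
$$
where the infimum is over finitely supported sequences of integers $(a_k)$. This is a seminorm with $N_y\le N$ and $N_y(y_k)\le2^{-k}$. In particular, if $y_k=x_{k+1}-x_k$, then $(x_k)$ is $N_y$-Cauchy.

Throughout the section, $\Lambda$ is a separable metrizable abelian group, $\|\cdot\|\le1$ is a seminorm generating its topology, and $\{d_j:j\in\N\}$ is a dense set. We also fix a continuous seminorm $w$ on $\Lambda$ such that $Z=w^{-1}(0)$ is compact. A sequence $(x_k)$ is {\em $w$-null\/} if $w(x_k)\to0$. We assume that:
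\begin{itemize}
\item[(A)] every $w$-null Cauchy sequence in $\Lambda$ converges;
\item[(B)] $w$ is not continuous in any strictly coarser Hausdorff group topology on $\Lambda$.
\end{itemize}
Our goal is to show that every $w$-null sequence has a convergent subsequence.

\begin{deff}
A sequence in $\Lambda$ is {\em tame\/} if, for every $z\in Z\setminus\{0\}$, each of its subsequences has a further subsequence which is $N$-Cauchy for some continuous seminorm $N$ with $N(z)>0$.
\end{deff}

\begin{lemma}\label{lemma:tame}
A tame $w$-null sequence $(x_k)$ has a convergent subsequence.
\end{lemma}
\begin{proof}
By recursion on countable ordinals $\beta$ we choose continuous seminorms $N_\beta$ and infinite sets $I_\beta\subseteq\N$, decreasing modulo finite sets, such that $(x_k)_{k\in I_\beta}$ is $N_\beta$-Cauchy. At stage $\beta$, take an infinite set $I$ almost contained in every earlier $I_\gamma$, and let
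$$
Z_\beta=\{z\in Z: N_\gamma(z)=0\mbox{ for all }\gamma<\beta\}.
$$
If $Z_\beta\ne\{0\}$, tameness provides $I_\beta\subseteq I$ and $N_\beta$ not vanishing on $Z_\beta$. The closed sets $Z_\beta$ strictly decrease and $Z$ has a countable base, so $Z_\beta=\{0\}$ at some countable stage $\beta$.

At that stage, $w$ and the seminorms $N_\gamma$, $\gamma<\beta$, generate a Hausdorff group topology. By (B) it is the topology of $\Lambda$. Hence $(x_k)_{k\in I}$ is Cauchy, and it converges by (A).
\end{proof}

\begin{lemma}\label{lemma:weaken}
Let $N$ be a seminorm on $\Lambda$, let $N(z)>0$, and let $(x_k)$ be a sequence satisfying one of the following conditions:
\begin{itemize}
\item[(a)] there is $c>0$ with $\liminf_kN(ax_k-g)\ge c$ for all $a\in\N$ and $g\in\Lambda$;
\item[(b)] $(nx_k)$ is $N$-Cauchy for some $n\in\N$.
\end{itemize}
Then some subsequence of $(x_k)$ is $N'$-Cauchy for a seminorm $N'\le N$ with $N'(z)>0$.
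\end{lemma}
\begin{proof}
In case (a) put $m=\infty$. In case (b), let $m\in\N$ be least such that $(mx_k)$ has an $N$-Cauchy subsequence, and pass to a subsequence with $N(mx_i-mx_j)\le2^{-k}$ for $i,j\ge k$. For $0<a<m$, no subsequence of $(ax_k)$ is totally bounded with respect to $N$. So, after passing to a subsequence again, there is $c>0$ with $N(ax_i-ax_j)\ge2c$ for all $i\ne j$ and $0<a<m$. In both cases we now have
$$
\liminf_kN(ax_k-g)\ge c\quad\mbox{ whenever }g\in\Lambda\mbox{ and }0<|a|<m.
$$
Thin out the sequence recursively so that the differences $y_k=x_{k+1}-x_k$ satisfy
\begin{equation}\label{eq:top}
N\Big(z-\sum_{j\le k}r_jy_j\Big)>c/2\quad\mbox{ if }|r_j|\le2^j\mbox{ for }j\le k,\mbox{ and }0<|r_k|<m.
\end{equation}
This is possible because, once $x_1,\dots,x_k$ are chosen, \eqref{eq:top} consists of finitely many conditions of the form $N(r_kx_{k+1}-g)>c/2$. If $m$ is finite, we still have $N(my_k)\le2^{-k}$.

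Let $N'=N_y$. It remains to show that $N'(z)\ge\eta=\min\{1,c/2,N(z)\}$. Suppose that
$$
N\Big(z-\sum_k a_ky_k\Big)+\sum_k2^{-k}|a_k|<\eta.
$$
Then $|a_k|\le2^k$. If $m=\infty$, put $r_k=a_k$. Otherwise write $a_k=mq_k+r_k$ with $|r_k|<m$ and $|r_k|,|q_k|\le|a_k|$, so that $N(mq_ky_k)\le2^{-k}|a_k|$. In both cases $N(z-\sum_k r_ky_k)<\eta$. If all $r_k$ are zero, this contradicts $\eta\le N(z)$. Otherwise it contradicts \eqref{eq:top} for the largest $k$ with $r_k\ne0$.
\end{proof}

Fix a free ultrafilter $\mathscr V$ on $\N$. The $w$-null sequences $x=(x_k)$ form a group, on which
$$
\nu(x)=\inf_{g\in\Lambda}\ \lim_{k\to\mathscr V}\|x_k-g\|
$$
is a seminorm. Let $(B,\nu)$ be the Hausdorff completion of this seminormed group. Recall that a group is {\em locally cyclic\/} if its finitely generated subgroups are cyclic.

\begin{lemma}\label{lemma:packing}
For every $\eta>0$ there is $K\in\N$ with the following property. If $L$ is the closure of a locally cyclic subgroup of $B$, then a subset of $L$ with pairwise distances greater than $2\eta$ has at most $K^2$ points.
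\end{lemma}
\begin{proof}
We first find $K$ such that
\begin{equation}\label{eq:recurrence}
\min_{1\le a\le K}\nu(ab)\le\eta\quad\mbox{ for all }b\in B.
\end{equation}
Suppose there is none. By density, for each $k\in\N$ there is a $w$-null sequence $x$ with $\nu(ax)>\eta$ for $1\le a\le k$. Some term $y_k$ of this sequence satisfies $w(y_k)<1/k$ and $\|ay_k-d_j\|>\eta$ for $1\le a,j\le k$. It follows that
$$
\liminf_k\|ay_k-g\|\ge\eta\quad\mbox{ for all }a\in\N\mbox{ and }g\in\Lambda.
$$
This property passes to subsequences, so the $w$-null sequence $(y_k)$ is tame by Lemma \ref{lemma:weaken}(a). It has no convergent subsequence, contrary to Lemma \ref{lemma:tame}. This proves \eqref{eq:recurrence}.

A finite subset of $L$ can be approximated by a subset of a cyclic group. So it suffices to consider points $t_1b,\dots,t_rb$, where $b\in B$ and $t_i\in\Z$, with pairwise distances greater than $2\eta$. For $T\in\N$ let
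$$
S=\{t\in\N: t\le KT\mbox{ and }\nu(tb)\le\eta\}.
$$
By \eqref{eq:recurrence}, each $t\in\{1,\dots,T\}$ has the form $s/a$ with $s\in S$ and $1\le a\le K$. Hence $|S|\ge T/K$. The sets $t_i+S$ are pairwise disjoint, so $rT/K\le KT+2\max_i|t_i|$. Letting $T\to\infty$ gives $r\le K^2$.
\end{proof}

\begin{lemma}\label{lemma:multiples}
For every $\eps>0$ there are $n\in\N$ and $\delta>0$ such that $w(g)<\delta$ implies $\operatorname{dist}(ng,Z)<\eps$.
\end{lemma}
\begin{proof}
Otherwise there are $u_k\in\Lambda$ with $w(u_k)<1/(k\cdot k!)$ such that $v_k=k!\,u_k$ satisfies $\operatorname{dist}(v_k,Z)\ge\eps$. The sequence $(v_k)$ is $w$-null, so the limit of a convergent subsequence would lie in $Z$. By (A), $(v_k)$ has no Cauchy subsequence. Hence it has a subsequence with pairwise distances at least $2c$, for some $c>0$. An open ball of radius $c$ contains at most one term of that subsequence. So we can choose $k_1<k_2<\dots$ with
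\begin{equation}\label{eq:far}
\|v_{k_l}-v_{k_{l'}}-d_j\|\ge c\quad\mbox{ for all }j,l'<l.
\end{equation}

Let $i\in\N$ and $q\in\Q$. For all large $l$ the number $q\cdot k_{l+i}!$ is an integer, and the elements $(q\cdot k_{l+i}!)\,u_{k_{l+i}}$ form a $w$-null sequence indexed by $l$. Its image $f_i(q)$ in $B$ does not depend on the finitely many undefined terms. Each $f_i:\Q\to B$ is a homomorphism, and \eqref{eq:far} gives
\begin{equation}\label{eq:separated}
\nu(f_i(1)-f_{i'}(1))\ge c\quad\mbox{ for }i\ne i'.
\end{equation}

By Lemma \ref{lemma:packing}, the closure $L_i$ of $f_i(\Q)$ is totally bounded, and hence compact. It has a dense divisible subgroup, so it has no proper open subgroup and is connected. Thus, for every $r\in\N$, the group $L_1+\dots+L_r$ is compact, connected, metrizable and abelian. Such a group has a dense cyclic subgroup \cite[Theorem 25.14]{HR}. By \eqref{eq:separated} it contains $r$ points with pairwise distances at least $c$. For large $r$ this contradicts Lemma \ref{lemma:packing} with $\eta=c/3$.
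\end{proof}

\begin{lemma}\label{lemma:abelian}
Every $w$-null sequence in $\Lambda$ has a convergent subsequence.
\end{lemma}
\begin{proof}
Let $(x_k)$ be any $w$-null sequence and let $z\in Z\setminus\{0\}$. We shall find $n\in\N$ and a continuous seminorm $N$ with $N(z)>0$ such that $(nx_k)$ has an $N$-Cauchy subsequence. Lemma \ref{lemma:weaken}(b) then shows that all $w$-null sequences are tame, and Lemma \ref{lemma:tame} finishes the proof.

On $\mathbb R/\Z$, let $|\cdot|$ denote the distance to $0$. Choose a continuous character $\chi:Z\to\mathbb R/\Z$ with $|\chi(z)|\ge1/4$. Put $\eta=1/100$, and choose $0<\eps<1$ such that $|\chi(h)|\le\eta$ for all $h\in Z$ with $\|h\|\le4\eps$. Let $n$ and $\delta$ be given by Lemma \ref{lemma:multiples}. For each $g$ with $w(g)<\delta$ pick $\zeta(g)\in Z$ with $\|ng-\zeta(g)\|<\eps$, and put $\psi(g)=\chi(\zeta(g))$. Whenever the terms are defined, we have
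\begin{equation}\label{eq:psi}
|\psi(g+h)-\psi(g)-\psi(h)|\le\eta,\qquad\mbox{and}\qquad|\psi(g)|\le\eta\ \mbox{ if }\|ng\|\le3\eps.
\end{equation}

For each $a\in\Z$, the element $\zeta(ax_k)$ is defined for all large $k$. By compactness of $Z$ and diagonalization, we may assume that $(\zeta(ax_k))$ converges for every $a$. Then $\|an(x_i-x_j)\|\le3\eps$ for fixed $a$ and all large $i,j$. Passing to a further subsequence, we may assume that $y_k=x_{k+1}-x_k$ satisfies
\begin{equation}\label{eq:small}
w(y_k)<8^{-k}\delta,\qquad\mbox{and}\qquad\|any_k\|\le3\eps\ \mbox{ for }|a|\le4^k.
\end{equation}

Fix $r\in\N$. For $1\le k\le r+1$ let
$$
S_k=\Big\{\sum_{j=k}^ra_jy_j: a_j\in\Z,\ |a_j|\le2^{j+k}\Big\}.
$$
By \eqref{eq:small}, $w<\delta$ on $S_k$. We prove by downward induction on $k$ that $|\psi|\le1/10$ on $S_k$. This is clear for $S_{r+1}=\{0\}$. For $k\le r$, an element of $S_k$ has the form $ay_k+t$, where $|a|\le4^k$ and both $t$ and $2t$ lie in $S_{k+1}$. Since $|\psi(t)|\le1/10$, we have
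$$
2|\psi(t)|=|2\psi(t)|\le|\psi(2t)|+\eta\le1/10+\eta.
$$
Together with \eqref{eq:psi} and \eqref{eq:small}, this gives
$$
|\psi(ay_k+t)|\le\eta+(1/20+\eta/2)+\eta\le1/10,
$$
completing the induction.

Let $N=\|\cdot\|_{ny}$ be the seminorm associated with $\|\cdot\|$ and the sequence $(ny_k)$. Then $(nx_k)$ is $N$-Cauchy. Suppose that $N(z)<\eps$. Then $\|z-nt\|<\eps$ for some $t=\sum_{j=1}^ra_jy_j$ with $|a_j|\le2^j$. For this $r$ we have $t\in S_1$ and $\|z-\zeta(t)\|<2\eps$. Hence $|\chi(z)|\le|\psi(t)|+\eta<1/4$, a contradiction. So $N(z)>0$.
\end{proof}

\section{Proofs of Theorems \ref{theorem:3} and \ref{theorem:2}}

Let $G$ and $\sigma$ be as in Theorem \ref{theorem:3}. Topological notions in $G$ refer to the Polish topology unless $\sigma$ is mentioned. Let $d$ be a compatible metric on $G$. The center $Z$ of $G$ is compact by Fact \ref{fact:PS}.

Suppose that an ultrafilter $\mathscr U$ converges to $1$ in $\sigma$ but has no limit in $G$. We shall use it to build an abelian group that contradicts Lemma \ref{lemma:abelian}. As $G$ is complete, $\mathscr U$ is not both left and right Cauchy. Replacing $\mathscr U$ by its inverse if necessary, we find a neighborhood $U_0$ of $1$ with $gU_0\notin\mathscr U$ for all $g\in G$. Consequently, no $\sigma$-neighborhood of $1$ is covered by finitely many left translates of $U_0$.

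Fix a countable base of $G$. For each pair $V,U$ of basic sets choose, if possible, a $\sigma$-neighborhood $O$ of $1$ with $xVx^{-1}\subseteq U$ for all $x\in O$. Take symmetric $\sigma$-neighborhoods $O_k$ of $1$, for $k\in\N$, such that $O_{k+1}O_{k+1}\subseteq O_k$ and each chosen $O$ contains some $O_k$.

Let $F$ be the free abelian group with basis $\{e_k:k\in\N\}$. We are going to choose elements $x_k\in G$. For $a=\sum a_ke_k$ and $b=\sum b_ke_k$ in $F$, write $a|k=\sum_{j\le k}a_je_j$ and
$$
\theta(a)=x_1^{a_1}x_2^{a_2}\cdots,\qquad D(a,b)=\theta(a)\theta(b)\theta(a+b)^{-1}.
$$

\begin{claim}\label{claim:choice}
The elements $x_k$ can be chosen so that, for every $k\in\N$:
\begin{itemize}
\item[(i)] $x_k\notin x_jU_0$ for $j<k$;
\item[(ii)] $x_k^t\in O_{k+1}$ for $|t|\le k$;
\item[(iii)] $d\big(D(a|k,b|k),D(a|(k-1),b|(k-1))\big)\le2^{-k}$ if $|a_j|,|b_j|\le j$ for all $j\le k$.
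\end{itemize}
\end{claim}
\begin{proof}
Suppose that $x_1,\dots,x_{k-1}$ are chosen. With $a'=a|(k-1)$ and $b'=b|(k-1)$ we have
$$
D(a|k,b|k)=\theta(a')\cdot x_k^{a_k}\theta(b')x_k^{-a_k}\cdot\theta(a'+b')^{-1}.
$$
As a function of $x_k$, this is continuous from $(G,\sigma)$ to $G$, and its value at $1$ is $D(a',b')$. So the finitely many conditions in (ii) and (iii) hold on a $\sigma$-neighborhood of $1$. That neighborhood contains a point satisfying (i).
\end{proof}

Let $\Lambda=Z\times F$, written additively, and regard $Z$ and $F$ as its subgroups. For $u=(z,a)\in\Lambda$ put
$$
\theta(u)=z\,\theta(a),\qquad w(u)=\sum_k|a_k|/k,
$$
and define $D$ on $\Lambda\times\Lambda$ by the same formula as before. Then $w$ is a seminorm with $w^{-1}(0)=Z$.

\begin{claim}\label{claim:limits}
\begin{itemize}
\item[(i)] $D(u,v)\to1$ as $w(u),w(v)\to0$.
\item[(ii)] For each $g\in G$, both $\theta(u)h\theta(u)^{-1}$ and $\theta(u)^{-1}h\theta(u)$ tend to $g$ as $w(u)\to0$ and $h\to g$.
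\end{itemize}
\end{claim}
\begin{proof}
The central coordinates do not affect these expressions, so consider $a,b\in F$ with $w(a),w(b)\le1/m$, where $m\in\N$. Then $a_k=b_k=0$ for $k<m$, and $|a_k|,|b_k|\le k$ for all $k$. Claim \ref{claim:choice}(iii) yields $d(D(a,b),1)\le\sum_{k\ge m}2^{-k}$, which proves (i). By Claim \ref{claim:choice}(ii), $\theta(a)$ lies in a finite product $O_{m+1}O_{m+2}\cdots O_r\subseteq O_m$. Now (ii) follows from the continuity assumption on $\sigma$ and the choice of the sets $O_m$.
\end{proof}

By Claim \ref{claim:limits}(i) and the identities
$$
\theta(u+v)=D(u,v)^{-1}\theta(u)\theta(v),\qquad\theta(-u)=\theta(u)^{-1}D(u,-u),
$$
the sets $\{u\in\Lambda: w(u)<\delta\mbox{ and }d(\theta(u),1)<\delta\}$, for $\delta>0$, form a base at $0$ of a group topology on $\Lambda$. We equip $\Lambda$ with this topology. It is Hausdorff and first countable, hence metrizable. It makes $w$ continuous and induces the original topology on $Z$. Since $Z$ has countable index, $\Lambda$ is separable.

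\begin{claim}\label{claim:lift}
If $(u_i)$ is a net in $\Lambda$ such that $w(u_i)\to0$ and $\theta(u_i)\to g$ in $G$, then $g\in Z$ and $u_i\to g$ in $\Lambda$.
\end{claim}
\begin{proof}
For $h\in G$, the net $\theta(u_i)h\theta(u_i)^{-1}$ tends to $ghg^{-1}$. By Claim \ref{claim:limits}(ii) it also tends to $h$. So $g\in Z$. Now $w(u_i-g)\to0$ and $\theta(u_i-g)=g^{-1}\theta(u_i)\to1$.
\end{proof}

\begin{claim}\label{claim:AB}
$\Lambda$ and $w$ satisfy conditions {\rm (A)} and {\rm (B)} of Section \ref{section:abelian}.
\end{claim}
\begin{proof}
(A) Let $(u_k)$ be a $w$-null Cauchy sequence. As $k,l\to\infty$,
$$
\theta(u_k)\theta(u_l)^{-1}=D(u_k-u_l,u_l)^{-1}\theta(u_k-u_l)\to1.
$$
Conjugating by $\theta(u_l)^{-1}$ and using Claim \ref{claim:limits}(ii), we also get $\theta(u_l)^{-1}\theta(u_k)\to1$. So $(\theta(u_k))$ converges in the complete group $G$, and $(u_k)$ converges by Claim \ref{claim:lift}.

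(B) Let $\rho$ be a coarser Hausdorff group topology on $\Lambda$ in which $w$ is continuous. Consider the filter base of all sets $U\theta(V)$, where $U$ is a neighborhood of $1$ in $G$ and $V$ is a $\rho$-neighborhood of $0$. For $c,g,h\in G$ and $u,v\in\Lambda$ we have
\begin{align*}
g\theta(u)\cdot h\theta(v)&=\big[g\cdot\theta(u)h\theta(u)^{-1}\cdot D(u,v)\big]\,\theta(u+v),\\
(g\theta(u))^{-1}&=\big[\theta(u)^{-1}g^{-1}\theta(u)\cdot D(-u,u)^{-1}\big]\,\theta(-u),\\
c\cdot g\theta(u)\cdot c^{-1}&=\big[cg\cdot\theta(u)c^{-1}\theta(u)^{-1}\big]\,\theta(u).
\end{align*}
By Claim \ref{claim:limits}, the three expressions in square brackets tend to $1$ in $G$ when $c$ is fixed, $g,h\to1$ in $G$, and $u,v\to0$ in $\rho$. Therefore the sets $U\theta(V)$ form a neighborhood base at $1$ of a group topology $\widehat\rho$ on $G$. It is coarser than the Polish topology.

Suppose that $g$ belongs to every $U\theta(V)$. Then there is a net $(u_i)$ with $u_i\to0$ in $\rho$ and $\theta(u_i)\to g$ in $G$. By Claim \ref{claim:lift}, $g\in Z$ and $u_i\to g$ in $\Lambda$, and hence in $\rho$. As $\rho$ is Hausdorff, $g$ is the identity. Thus $\widehat\rho$ is Hausdorff, and it coincides with the Polish topology because $G$ is minimal. It follows that $u\to0$ in $\rho$ implies $\theta(u)\to1$ in $G$, as well as $w(u)\to0$. So $\rho$ is the topology of $\Lambda$.
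\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theorem:3}]
If the theorem fails, the above construction applies. The sequence $(e_k)$ is $w$-null. By Claim \ref{claim:AB} and Lemma \ref{lemma:abelian}, it has a subsequence converging in $\Lambda$. The limit $z$ lies in $Z$, as $w$ is continuous. Along this subsequence $z^{-1}x_k=\theta(e_k-z)\to1$ in $G$. Hence $x_j^{-1}x_k\in U_0$ for some $j<k$, contrary to Claim \ref{claim:choice}(i).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theorem:2}]
Let $H=\prod_{i\in I}G_i$, where each $G_i$ is a minimal Polish group. Let $\tau$ be a Hausdorff group topology on $H$ coarser than the product topology. Regard $G_i$ as a normal subgroup of $H$. By minimality, $\tau$ induces the Polish topology on it. So conjugation is a continuous map $(H,\tau)\times G_i\to G_i$.

Let $q_i:H\to G_i$ be the projection, and let $\sigma_i$ be the quotient topology of $\tau$ under $q_i$. The conjugation map factors through the open continuous surjection
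$$
q_i\times\mathrm{id}:(H,\tau)\times G_i\to(G_i,\sigma_i)\times G_i.
$$
Hence $G_i$ and $\sigma_i$ satisfy the hypothesis of Theorem \ref{theorem:3}.

Let $\mathscr U$ be an ultrafilter on $H$ converging to $1$ in $\tau$. For each $i$, the ultrafilter $q_i(\mathscr U)$ converges to $1$ in $\sigma_i$, so it is convergent in $G_i$ by Theorem \ref{theorem:3}. Thus $\mathscr U$ converges in the product topology to some $h\in H$. It then converges to $h$ in the Hausdorff topology $\tau$ as well, and so $h=1$. Therefore $\tau$ is the product topology, and $H$ is minimal.
\end{proof}

\end{document}
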